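\documentclass[prl,reprint,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage[colorlinks]{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\nn}{\nonumber}
\newcommand{\llll}{\langle\langle}
\newcommand{\rr}{\rangle\rangle}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\Mp}{M_{\rm p}}

\begin{document}

\title{Interferometer Constraints on Vacuum Noise in Pulsar Timing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that laser interferometers constrain low-frequency curvature fluctuations of the vacuum far more tightly than pulsars do. The infrared stress-energy correlator from which Afshordi, Kim and Nelson inferred a bound $m\lesssim600$ GeV on particle masses contributes a white term to the relative acceleration noise of free test masses. Under the same assumptions, LISA Pathfinder gives $m<14$ GeV and LIGO gives $m<11$ GeV. This is a gain of $5\times10^8$ in noise power, and the known particles exceed the limit by seven orders of magnitude. We then let the spectral densities be arbitrary, and prove that Lorentz invariance and positivity bound pulsar timing noise by the strain noise of a Michelson interferometer at a much higher frequency. LIGO thereby limits the equivalent strain of any such vacuum to $h_c<4\times10^{-18}(f\,{\rm yr})^{-1/2}$, about 600 times below the signal seen by pulsar timing arrays.
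\end{abstract}

\maketitle

The stress-energy of a quantum field fluctuates even in the vacuum, and Einstein's equations pass these fluctuations on to the curvature of spacetime \cite{Jaekel,HuVerdaguer}. A Lorentz-invariant mean $\langle T_{\mu\nu}\rangle$ can be absorbed in the cosmological constant. The variance cannot, so one may ask how much of it shows up at observable frequencies.

Afshordi and Nelson \cite{AN} proposed that a field of mass $m$ leaves an infrared remnant of strength $m^5/\Mp^4$, the {\it cosmological non-constant} (CnC) term. Afshordi, Kim and Nelson \cite{AKN} isolated this term by deforming a frequency contour and discarding the arcs at infinity. From the timing of PSR J1909-3744 they obtained $|\Sigma|\lesssim(600\ {\rm GeV})^5$, where
\be
\Sigma\equiv\sum_X c_X m_X^5
\ee
and $c_X$ counts the states of species $X$. The same term was later offered as an explanation of unattributed noise in LIGO \cite{Mystery}.

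Recently, Afshordi, Freidel, von Gersdorff and Oberfrank \cite{AFGO}, building on \cite{Carney,FO}, showed that for a free field in Minkowski space the arcs cancel the CnC term, leaving no noise below $\omega=2m$. Two questions remain. The first is how large the CnC term is in a gauge-invariant interferometer observable, a calculation deferred in \cite{AFGO}. It determines how well the cancellation can be tested in our universe, where the authors of \cite{AKN} expected it to fail. The second is whether physics outside the free-field spectral density could give pulsars a vacuum signal.

In this {\it letter}, we answer the first question, and we answer the second for Lorentz-invariant vacua. We begin with the correlator of the tidal field and the response of a timing link and an interferometer. We then find the CnC spectrum in closed form, Eqs.~\eqref{white} and \eqref{allL}. Next we prove, for arbitrary positive spectra, the inequality
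\be\label{main}
\omega^2S_\nu(\omega)\le\Omega^2S_h(\Omega)
\ee
between the fractional frequency noise $S_\nu$ of a pulsar and the strain noise $S_h$ of an interferometer. Finally, we compare both results with published noise levels.

Our signature is $-+++$, $\hbar=c=1$, $\Mp^{-2}=8\pi G$, and $k^2=|\bk|^2-\omega^2$. The bracket $\llll\cdots\rr$ is a symmetrized connected correlator with $(2\pi)^4\delta^4(k+k')$ removed. Every spectrum $S$ is one-sided and per unit linear frequency $f=\omega/2\pi$.

\textit{Stress-energy and tidal correlators.}
Lorentz invariance and conservation leave two spectral densities,
\begin{align}
&\llll T_{\mu\nu}T_{\alpha\beta}\rr=2\pi\Big[\rho_0P_{\mu\nu}P_{\alpha\beta}\nn\\
&\quad+\rho_2\big(\tfrac12P_{\mu\alpha}P_{\nu\beta}+\tfrac12P_{\mu\beta}P_{\nu\alpha}-\tfrac13P_{\mu\nu}P_{\alpha\beta}\big)\Big],\label{TT}
\end{align}
where $P_{\mu\nu}=\eta_{\mu\nu}-k_\mu k_\nu/k^2$. The CnC term of \cite{AKN} is
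\be\label{rhoIR}
\rho_0=\frac56\rho_2=-\frac{\Sigma}{72\pi^2}\frac{\Theta(k^2)}{\sqrt{k^2}},\qquad k^2\ll m_X^2 .
\ee

An observer with four-velocity $u$ and spatial axes $e_a$ measures the gauge-invariant tidal field $E_{ab}=R_{a0b0}$. In momentum space $E_{ab}=\frac12v_a^\mu v_b^\nu h_{\mu\nu}$ with $v_a=\omega e_a+k_au$. These vectors obey $k\cdot v_a=0$ and
\be
-v_a\cdot v_b=Q_{ab}\equiv k_ak_b-\omega^2\delta_{ab}.
\ee
Inserting $h_{\mu\nu}=2(T_{\mu\nu}-\frac12\eta_{\mu\nu}T^\lambda{}_\lambda)/(\Mp^2k^2)$ gives
\be
E_{ab}=\frac{1}{\Mp^2k^2}\big(v_a^\mu v_b^\nu+\tfrac12Q_{ab}P^{\mu\nu}\big)T_{\mu\nu}.
\ee
The tensor in parentheses has trace $Q_{ab}/2$, and the spin-2 structure annihilates $P^{\mu\nu}$. Equation \eqref{TT} therefore yields
\begin{align}
\llll E_{ab}E_{cd}\rr={}&\alpha\,Q_{ab}Q_{cd}\nn\\
&+\beta\,(Q_{ac}Q_{bd}+Q_{ad}Q_{bc}-Q_{ab}Q_{cd}),\label{EE}
\end{align}
where
\be
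\alpha=\frac{\pi(3\rho_0+2\rho_2)}{6\Mp^4k^4},\qquad\beta=\frac{\pi\rho_2}{\Mp^4k^4}.
\ee
A single line of sight is sensitive only to $w\equiv\alpha+\beta$. For the CnC term, $\alpha=3w/7$, $\beta=4w/7$, and
\be\label{wIR}
w=-A\,(k^2)_+^{-5/2},\qquad A\equiv\frac{7\Sigma}{240\pi\Mp^4},
\ee
which reproduces the line-of-sight correlator of \cite{AKN}. As in \cite{AKN,AFGO}, the singularity at $k^2=0$ is defined by analytic continuation in the exponent.

\textit{Covariant Detector Response.}
For light passing along $e_a$ between two free bodies, the received frequency obeys \cite{AKN}
\be\label{dlnnu}
\frac{d\ln\nu}{dt}=\int dt'\,E_{aa},
\ee
with the integral taken along the ray and no sum on $a$. For a pulsar at distance $L$ on the $z$ axis, Eq.~\eqref{EE} then gives
\be\label{Snu}
\omega^2S_\nu=2\!\int\!\frac{d^3\bk}{(2\pi)^3}\,w\,(\omega-k_z)^2\,4\sin^2\frac{(\omega+k_z)L}{2}.
\ee

Now take a Michelson interferometer with arms of length $\ell$ along $x$ and $y$, observed at angular frequency $\Omega$. Its strain is $h=(\delta T_x-\delta T_y)/2\ell$, where $T_a$ is the round-trip time. Since $\delta\dot T_a=-\delta\ln\nu$, adding the two legs of each trip in Eq.~\eqref{dlnnu} gives, up to a common phase,
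\begin{align}
\Omega^2h&=D_xE_{xx}-D_yE_{yy},\nn\\
D_a&=\frac1\ell\int_0^\ell dr\,e^{ik_ar}\cos\Omega(\ell-r).\label{D}
\end{align}
Using Eq.~\eqref{EE} and $Q_{xx}Q_{yy}-Q_{xy}^2=\Omega^2(\Omega^2-k_x^2-k_y^2)$, we find
\begin{align}
\Omega^4S_h={}&2\!\int\!\frac{d^3\bk}{(2\pi)^3}\Big[w\,|D_xQ_{xx}-D_yQ_{yy}|^2\nn\\
&+4\beta\,\Omega^2(\Omega^2-k_x^2-k_y^2)\,{\rm Re}(D_xD_y^*)\Big].\label{Sh}
\end{align}

These expressions treat the bodies as points. The CnC integrals diverge logarithmically at large $|\bk|$, so for them we also need the size of the bodies. Consider two identical rigid bodies with unit-normalized mass density $\varrho$, separated by $L\hat{\mathbf z}$ with $\omega L\ll1$. Internal forces do not accelerate a center of mass. The relative acceleration is thus the geodesic deviation averaged over corresponding mass elements,
\be\label{dg}
\Delta g(t)=-\int d^3\mathbf x\,\varrho(\mathbf x)\int_0^Ldz\,E_{zz}(t,\mathbf x+z\hat{\mathbf z}).
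\ee

\textit{Power Spectrum.}
We first transform Eq.~\eqref{wIR} to position space at fixed $\omega>0$. The angular integral and one integration by parts give
\begin{align}
\mathcal G(\omega,r)&\equiv\int\frac{d^3\bk}{(2\pi)^3}\,e^{i\bk\cdot\br}(k^2)_+^{-5/2}\nn\\
&=\frac1{6\pi^2}\int_\omega^\infty\!\frac{\cos(qr)\,dq}{(q^2-\omega^2)^{3/2}}=\frac{r\,Y_1(\omega r)}{12\pi\omega}.
\end{align}
The last step is the Mehler--Sonine integral for the Bessel function $Y_\lambda$ \cite{DLMF}, continued to $\lambda=1$. For $\omega r\ll1$,
\be
\mathcal G=-\frac1{6\pi^2\omega^2}+\frac{r^2}{12\pi^2}\Big(\ln\frac{\omega r}2+\gamma_E-\frac12\Big)+\dots,
\ee
with a remainder of order $\omega^2r^4\ln\omega r$.

By Eq.~\eqref{EE}, the cross spectrum of $E_{aa}$ and $E_{bb}$ at separation $\br$ is $-\frac27A(8Q_{ab}^2-Q_{aa}Q_{bb})\mathcal G$, with $Q_{ab}\to-\partial_a\partial_b-\omega^2\delta_{ab}$. Four spatial derivatives annihilate the polynomial terms of $\mathcal G$, so
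\be\label{Sab}
S_{ab}(\omega,\br)=-\frac{A}{6\pi^2}\,\partial_a^2\partial_b^2(r^2\ln r)+O(A\omega^2\ln\omega r).
\ee
The two line integrals supplied by Eq.~\eqref{dg} remove two of the derivatives. What remains is $\partial_z^2(r^2\ln r)=2U+1$, where $U(\br)\equiv\ln r+z^2/r^2$, evaluated at the endpoints. Hence
\begin{align}
S_{\Delta g}&=-\frac{2A}{3\pi^2}\Lambda=-\frac{7\Sigma}{360\pi^3\Mp^4}\,\Lambda\nn\\
&=-2.44\times10^{-36}\,\Lambda\,\frac{\Sigma}{{\rm GeV}^5}\ \frac{{\rm m^2\,s^{-4}}}{\rm Hz},\label{white}
\end{align}
up to relative corrections of order $(\omega L)^2\ln\omega L$. The geometry enters through
\be
\Lambda=\overline{U(\br+L\hat{\mathbf z})}-\overline{U(\br)},
\ee
where the bar averages over the separation $\br$ of two points drawn independently from $\varrho$. Expanding the first term for well separated bodies,
\be\label{Lambda}
\Lambda=\overline{\ln(L/r)}+1-\overline{z^2/r^2}-\frac{\overline{r^2}}{2L^2}+O\Big(\frac{\overline{r^4}}{L^4}\Big).
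\ee
The spectrum \eqref{white} is white and has no adjustable cutoff. It comes from wavelengths between the size of the bodies and their separation, far from the singularity at $k^2=0$.

For two perpendicular arms we also need the cross term. Integrating Eq.~\eqref{Sab} once along each arm leaves four endpoint values of $\partial_x\partial_y(r^2\ln r)=2xy/r^2$, each at most one in magnitude. The cross spectrum is therefore at most $2|A|/3\pi^2$ in magnitude. For $\Omega\ell\ll1$ it follows that $\ell^2\Omega^4S_h$ is given by Eq.~\eqref{white} with $\Lambda$ replaced by
\be\label{LambdaM}
\Lambda_{\rm M}\ge2\Lambda-2 .
\ee

Let us connect this with the pulsar regime. The transverse integral of $(k^2)_+^{-5/2}$ in Eq.~\eqref{Snu} is $\frac{2\pi}3(k_z^2-\omega^2)_+^{-3/2}$. Setting $k_z=\pm\omega\cosh\tau$ and $\chi=\omega L$, we have $\omega^2S_\nu=-AI/3\pi^2$, with
\be
I=\sum_\pm\int_0^\infty\!d\tau\,\frac{\cosh\tau\mp1}{\cosh\tau\pm1}\big\{1-\cos[\chi(\cosh\tau\pm1)]\big\}.
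\ee
The divergent part, which the size of the bodies regulates, does not depend on $\chi$. From $\int_0^\infty\cos(\chi\cosh\tau)d\tau=-\frac\pi2Y_0(\chi)$ and Bessel's equation we get $I''=\pi Y_1(\chi)\cos\chi/\chi$. We integrate twice, imposing $I'\to0$ at large $\chi$ and matching to Eq.~\eqref{white} at small $\chi$. For bodies much smaller than both $L$ and $1/\omega$, the result is
\begin{align}
\omega^2S_\nu={}&-\frac{7\Sigma}{360\pi^3\Mp^4}\,[\Lambda+K(\omega L)],\label{allL}\\
K(\chi)={}&\pi\chi\,[Y_0(\chi)\sin\chi-Y_1(\chi)\cos\chi]\nn\\
&+\frac\pi2Y_0(\chi)\cos\chi-\ln\frac\chi2-\gamma_E-2.\nn
\end{align}
Here $K(0)=0$, while $K\simeq\sqrt{\pi\chi}$ at large $\chi$ is the growth with distance found in \cite{AKN}.\footnote{With the standard conversion $h_c^2=3fS_\nu$, our coefficient of $\sqrt L$ is smaller than the one printed in \cite{AKN} by a factor $\pi$. We compare with the published mass bounds, which understates the improvement.} The logarithm was a small correction there. It survives as $\omega L\to0$, so reducing the baseline from a kiloparsec to a meter costs only a factor of about 40 in acceleration noise power.

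The coefficient in Eq.~\eqref{white} can be checked by a different route, using the Poisson gas of \cite{AN}. Particles of mass $m$ with uniform phase-space density $f_0$ have
\be
\rho_0=\frac{f_0m^4}9\!\int\!\frac{d^3\mathbf p}{p^0}\,\delta(k\cdot p)=\frac{2\pi f_0m^5}{9\sqrt{k^2}}\int_1^\infty\!d\gamma
\ee
for $k^2>0$. Dropping the power divergence gives Eq.~\eqref{rhoIR} with $\Sigma=m^5$ when $f_0=1/16\pi^3$. A particle passing at impact parameter $b$ changes the velocity of a test mass by $2Gm\gamma(1+v^2)/bv$ \cite{Olson}. Adding these kicks in quadrature, as in stellar dynamics \cite{Chandra},
\be
\frac{d\langle\Delta\mathbf v^2\rangle}{dt}=\frac{f_0m^5}{2\Mp^4}\ln\frac{b_{\max}}{b_{\min}}\int_1^\infty\!d\gamma\,(2\gamma^2-1)^2 .
\ee
The finite part of the integral is $-7/15$. Passing to one component, two bodies and a one-sided spectrum multiplies the rate by $4/3$. This reproduces $-7/360\pi^3$ and identifies $\Lambda$ as a Coulomb logarithm.

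\textit{General Lorentz-Invariant Spectra.}
We now abandon Eq.~\eqref{rhoIR}, and let $\alpha$ and $\beta$ in Eq.~\eqref{EE} be any Lorentz-invariant distributions, with timelike, null or spacelike support. This includes interacting and massless matter, the graviton vacuum [$\beta\propto\delta(k^2)$], and classical stochastic sources. We require only that every smeared tidal field have non-negative variance.

Take $\omega\ne0$ and choose the third axis along $\bk$, so that $Q={\rm diag}(-\omega^2,-\omega^2,k^2)$. The power in $\frac12(E_{11}+E_{22})$, $E_{12}$ and $E_{13}$ is then $\alpha\omega^4$, $\beta\omega^4$ and $-\beta\omega^2k^2$, respectively. All three must be non-negative, so
\be\label{pos}
\alpha\ge0,\qquad\beta\ge0,\qquad\beta=0\ \text{ for }k^2>0 .
\ee
The last condition expresses the indefiniteness of the spin-2 structure at spacelike momenta, which was noted in \cite{OS}. A non-negative distribution is a measure, so we may write $w=\int d\sigma(s)\,\delta(k^2-s)$ with $d\sigma\ge0$.

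A shell $k^2=s$ contributes to $S_\nu(\omega)$ only if $s>-\omega^2$, and it does so at wavenumber $q=\sqrt{\omega^2+s}$. Lorentz invariance forces the same shell to appear at every higher frequency $\Omega$, at wavenumber $\kappa=\sqrt{\Omega^2+s}$. We compare the two contributions for
\be\label{range}
0<\omega\le\Omega/10,\qquad\Omega\ell\le0.08 .
\ee

For the pulsar, bounding the sine by one in Eq.~\eqref{Snu} gives
\begin{align}
\omega^2S_\nu&\le\int\frac{d\sigma}{2\pi^2}\,\frac43\,q\,(q^2+3\omega^2)\nn\\
&\le\int\frac{d\sigma}{2\pi^2}\,\frac43\,(\kappa^2-0.97\,\Omega^2)^{3/2},\label{upper}
\end{align}
where the integrals run over $s>-\omega^2$. The second line uses $q^2(q^2+3\omega^2)^2\le(q^2+2\omega^2)^3$ and $q^2+2\omega^2=\kappa^2-\Omega^2+3\omega^2$.

For the interferometer, the second term in Eq.~\eqref{Sh} is non-negative. Indeed, Eq.~\eqref{pos} confines it to $|\bk|\le\Omega$, where every phase in Eq.~\eqref{D} is at most $0.08$, so that ${\rm Re}(D_xD_y^*)>0$. We discard this term, along with the shells $s\le-\omega^2$. In the first term, direct integration gives
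\be
\ell D_aQ_{aa}=-ik_a(e^{ik_a\ell}-C)-\Omega\sin\Omega\ell,
\ee
with $C=\cos\Omega\ell$. The last piece cancels between the arms. Writing $\bk=\kappa\mathbf n$ and $\xi=\kappa\ell$, we obtain
\begin{align}
\Omega^2S_h&\ge\int\frac{d\sigma}{2\pi^2}\,\frac{\kappa^3N(\xi)}{(\Omega\ell)^2},\qquad N\equiv\int\frac{d^2\mathbf n}{4\pi}|Z|^2,\label{lower}\\
Z&\equiv n_x(e^{i\xi n_x}-C)-n_y(e^{i\xi n_y}-C).\nn
\end{align}

It remains to bound $N$ from below, so that no shell can hide from the interferometer. For $\xi\le1$ we use ${\rm Im}\,Z=\phi(n_x^2)-\phi(n_y^2)$, where $\phi(t)=\sqrt t\sin(\xi\sqrt t)$. With $\theta=\xi\sqrt t\le\xi$,
\be
\phi'(t)=\frac\xi2\Big(\frac{\sin\theta}\theta+\cos\theta\Big)\ge\xi\Big(1-\frac{\xi^2}3\Big).
\ee
The angular average of $(n_x^2-n_y^2)^2$ is $4/15$. Thus $N\ge\frac4{15}\xi^2(1-\xi^2/3)^2$, and this lower bound increases on $[0,1]$.

For $\xi\ge1$ we use ${\rm Re}\,Z$. Its two terms are orthogonal by parity, so the Cauchy--Schwarz inequality gives
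\be
N\ge2\!\int_0^1\!d\mu\,\mu^2(C-\cos\xi\mu)^2\ge2\Big[J(\xi)-\frac{1-C}2\Big]^2,
\ee
where
\be
J\equiv\int_0^1\!d\mu\,\mu(1-\cos\xi\mu)=\frac12-\frac{\sin\xi}\xi+\frac{1-\cos\xi}{\xi^2}.
\ee
On $1\le\xi\le3$ the integrand increases with $\xi$, so $J\ge J(1)>0.118$. For $\xi\ge3$ the closed form gives $J\ge1/6$. Since $(1-C)/2\le0.0016$, we have $N>0.027$ for all $\xi\ge1$. Altogether,
\be\label{N}
N(\xi)\ge\begin{cases}0.259\,\xi^2,&\xi\le0.2,\\0.01,&\xi\ge0.2.\end{cases}
\ee

Now divide the integrand of Eq.~\eqref{upper} by that of Eq.~\eqref{lower}. For $\xi\ge0.2$ the ratio is at most $\frac43(0.08)^2/0.01<0.86$. For $\xi\le0.2$ we note that $(\kappa^2-B)^{3/2}/\kappa^5$ peaks at $\kappa^2=5B/2$, with a value below $0.186/B$. Taking $B=0.97\,\Omega^2$, the ratio is at most
\be
\frac43\,\frac{0.186}{0.97\times0.259}<0.99 .
\ee
Integrating over $d\sigma$ establishes our second result: {\it every positive Lorentz-invariant correlator \eqref{EE} satisfies Eq.~\eqref{main}, at every pulsar distance and for all frequencies in the range \eqref{range}.}

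The constant in Eq.~\eqref{main} cannot be lowered below $0.8$. To see this, take $\alpha=\delta(k^2-3\Omega^2/2)$, $\beta=0$ and $qL=4$. As $\omega/\Omega\to0$ and $\Omega\ell\to0$, the ratio of the two sides tends to
\be
\frac{15}2\,\frac{(3/2)^{3/2}}{(5/2)^{5/2}}\int_0^1d\mu\,\mu^2(1-\cos4\mu)\simeq0.81 .
\ee

\textit{Constraints on BSM and Timing Noise.}
LISA Pathfinder (LPF) monitored two cubes of side $a=46$ mm at a separation $L=376$ mm. It measured $S_{\Delta g}^{1/2}=1.74\ {\rm fm\,s^{-2}\,Hz^{-1/2}}$ above 2 mHz \cite{LPF}, which we raise to $1.84$ to cover the measurement error. For a cube, $\overline{z^2/r^2}=1/3$ and $\overline{r^2}=a^2/2$. Jensen's inequality, $\overline{\ln r}\le\frac12\ln\overline{r^2}$, then turns Eq.~\eqref{Lambda} into
\be
\Lambda>\ln(\sqrt2L/a)+\tfrac23-0.005>3.1 .
\ee

LIGO has arms of length $\ell=3994.5$ m and cylindrical mirrors 34 cm in diameter and 20 cm thick \cite{aLIGO}. Thus $\overline{r^2}=(0.189\ {\rm m})^2$ and $\Lambda>9.95$, and Eq.~\eqref{LambdaM} gives $\Lambda_{\rm M}>17.9$. At 40 Hz the mirrors are effectively free along the arms, and $\Omega\ell=3.3\times10^{-3}$. We adopt
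\be\label{LIGOdata}
S_h^{1/2}(40\ {\rm Hz})<10^{-23}\ {\rm Hz}^{-1/2},
\ee
a round upper value for the noise curves of the fourth observing run \cite{O4}. It corresponds to $\ell^2\Omega^4S_h<6.4\times10^{-30}\ {\rm m^2\,s^{-4}\,Hz^{-1}}$.

For $\Sigma>0$, Eq.~\eqref{white} is negative, as the pulsar spectrum is. We make the same assumption as \cite{AKN}: the CnC term is not finely canceled by other contributions, so the measured noise bounds its magnitude. Then
\be\label{bounds}
|\Sigma|<\begin{cases}(13.5\ {\rm GeV})^5&\text{(LPF)},\\(10.8\ {\rm GeV})^5&\text{(LIGO)}.\end{cases}
\ee
Table~\ref{table} lists the corresponding bounds for each species. The LIGO bound improves on the pulsar bound by a factor of 55 in mass, or $5\times10^8$ in $\Sigma$.

\begin{table}[t]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\multicolumn{5}{c}{\bf Mass Bounds from the CnC Term (GeV)}\\
\hline
\textit{Particle Species}&$|c_X|$&\textit{Pulsar} \cite{AKN}&\textit{LPF}&\textit{LIGO}\\
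\hline
Real Scalar&1&600&13.5&10.8\\
Complex Scalar&2&525&11.8&9.4\\
Majorana&2&525&11.8&9.4\\
Dirac&4&450&10.3&8.2\\
Real Vector&3&480&10.9&8.7\\
Complex Vector&6&420&9.5&7.6\\
\hline
\end{tabular}
\end{center}
\caption{Upper bounds on the mass of a single species, if Eq.~\eqref{rhoIR} gravitates without cancellation. Known particles violate the last two columns, so this hypothesis is excluded.}
\label{table}
\end{table}

The $W$, $Z$ and Higgs bosons contribute $7\times10^{10}\ {\rm GeV}^5$ to $\Sigma$. The top quark, with three colors, contributes $1.8\times10^{12}\ {\rm GeV}^5$ in magnitude. With either relative sign,\footnote{The Dirac density printed in Eq.~(5) of \cite{AKN} is negative above threshold. Making it positive reverses the sign of $c_X$ for fermions. Our bounds hold for both choices.} $|\Sigma_{\rm SM}|>1.7\times10^{12}\ {\rm GeV}^5$. If a fraction $\epsilon$ of the Standard Model term survives, whether the rest is canceled by the arcs or by particles beyond the Standard Model (BSM), then
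\be\label{eps}
|\epsilon|<10^{-7}.
\ee

We turn to general spectra. Independent instrumental noise can only add to a positive $S_h$, so no assumption about cancellations is needed. Equation \eqref{main} holds shell by shell, and we apply it to the wavenumbers $|\bk|\lesssim(300\ {\rm m})^{-1}$ for which \cite{AKN} uses the geodesic description of pulsar timing. On these scales LIGO's mirrors and corner station are effectively pointlike. Combining Eqs.~\eqref{main} and \eqref{LIGOdata} with $h_c^2=3fS_\nu$ gives
\be\label{hc}
h_c(f)<4\times10^{-18}\Big(\frac f{{\rm yr}^{-1}}\Big)^{-1/2}.
\ee

At $f=0.195\ {\rm yr}^{-1}$, this is 350 times below the limit $3.2\times10^{-15}$ used in \cite{AKN}, and 30 times below the top-quark signal predicted there. By the Cauchy--Schwarz inequality, cross spectra between pulsars obey the same bound. NANOGrav reports a correlated signal with $h_c\simeq2.4\times10^{-15}$ at a reference frequency of $1\ {\rm yr}^{-1}$ \cite{NG}. Lorentz-invariant vacuum noise can supply less than $3\times10^{-6}$ of that power.

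\textit{Discussion.}
Table~\ref{table} should not be read as a limit on new particles. It shows that the hypothesis behind the 600 GeV bound is inconsistent with existing measurements. This agrees with the cancellation derived in \cite{AFGO}, but does not rely on the exact Poincar\'e symmetry that was questioned in \cite{AKN}.

Our interferometer spectrum differs from that of \cite{Mystery}, where the strain was identified with $\frac12(h_{xx}-h_{yy})$ in Lorenz gauge. That expression omits the motion of the mirrors, which dominates for $|\bk|\gg\Omega$. With the same particle content, the gauge-invariant $S_h$ has the opposite sign and falls as $f^{-4}$ instead of $f^{-2}$. At 100 Hz it is larger in magnitude by more than $3\times10^5$. The CnC term therefore cannot account for LIGO's unattributed noise.

To repair the negative variance, Ref.~\cite{AKN} conjectured an additional positive contribution. Suppose this contribution belongs to the vacuum and is Lorentz invariant. Then Eq.~\eqref{pos} requires it to cancel the spin-2 part of Eq.~\eqref{rhoIR} exactly, and the remainder obeys Eq.~\eqref{hc}, however finely it is tuned. Ref.~\cite{AFGO} concluded that gauge-invariant vacuum noise does not accumulate with path length. Equation \eqref{main} goes further by bounding its amplitude with a measured quantity, without a model for the spectral densities.

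Earlier work has used LPF and LIGO to constrain particular stochastic models of gravity \cite{OS,HM}. Our inequality holds for the whole class of positive invariant spectra. It assumes linearized gravity about flat space, and it says nothing about backgrounds with a preferred frame, such as astrophysical gravitational waves or dark matter. The numerical limits use total published noise levels and involve no new data analysis.

\textit{Summary.}
We have evaluated the CnC term for extended test masses and for timing links of arbitrary length. Under the assumptions that gave $m\lesssim600$ GeV from pulsars, LIGO gives $m<11$ GeV, so less than one part in $10^7$ of the Standard Model term can survive. More generally, Lorentz invariance and positivity tie nanohertz timing noise to audio-band strain noise through Eq.~\eqref{main}, with a constant within 20\% of the best possible. Any such vacuum signal lies more than five orders of magnitude in power below the signal that pulsar timing arrays now observe.

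\begin{thebibliography}{99}
\bibitem{Jaekel} M.-T. Jaekel and S. Reynaud, ``Quantum fluctuations of vacuum stress tensors and spacetime curvatures,'' arXiv:quant-ph/0101116.
\bibitem{HuVerdaguer} B. L. Hu and E. Verdaguer, Living Rev. Rel. {\bf 11}, 3 (2008).
\bibitem{AN} N. Afshordi and E. Nelson, Phys. Rev. D {\bf 93}, 083505 (2016), arXiv:1504.00012.
\bibitem{AKN} N. Afshordi, H. Kim, and E. Nelson, ``Pulsar Timing Constraints on Physics Beyond the Standard Model,'' arXiv:1703.05331.
\bibitem{Mystery} N. Afshordi, ``On the origin of the LIGO `mystery' noise and the high energy particle physics desert,'' arXiv:1911.09384.
\bibitem{AFGO} N. Afshordi, L. Freidel, G. von Gersdorff, and R. Oberfrank, ``Massive Vacuum Fluctuations and Low-Frequency Metric Noise,'' arXiv:2612.37854.
\bibitem{Carney} D. Carney, M. Karydas, and A. Sivaramakrishnan, ``Response of interferometers to the vacuum of quantum gravity,'' arXiv:2409.03894.
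\bibitem{FO} L. Freidel and R. Oberfrank, ``Geometric noise spectrum in interferometers,'' arXiv:2601.17849.
\bibitem{DLMF} NIST Digital Library of Mathematical Functions, Sec.~10.9.
\bibitem{Olson} D. W. Olson and R. C. Guarino, Am. J. Phys. {\bf 53}, 661 (1985).
\bibitem{Chandra} S. Chandrasekhar, {\it Principles of Stellar Dynamics} (University of Chicago Press, 1942).
\bibitem{OS} J. Oppenheim and M. Sajjad, arXiv:2605.05375.
\bibitem{LPF} M. Armano {\it et al.}, Phys. Rev. Lett. {\bf 120}, 061101 (2018); {\bf 116}, 231101 (2016).
\bibitem{aLIGO} J. Aasi {\it et al.}, Class. Quantum Grav. {\bf 32}, 074001 (2015).
\bibitem{O4} E. Capote {\it et al.}, ``Advanced LIGO detector performance in the fourth observing run,'' arXiv:2411.14607.
\bibitem{NG} G. Agazie {\it et al.} (NANOGrav), Astrophys. J. Lett. {\bf 951}, L8 (2023).
\bibitem{HM} T. Hirotani and A. Matsumura, ``Testing classical-quantum gravity with geodesic deviation,'' arXiv:2603.29230.
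\end{thebibliography}

\end{document}
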